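\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[A Second Main Theorem above the middle dimension]
{Polar Varieties and a Sharp Second Main Theorem\\ above the Middle Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Second Main Theorem with truncation at level one for every smooth
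hypersurface of degree $d$ in $\PP^n$ and holomorphic maps from $\CC^p$,
provided that $p>n/2$. Growth is measured by the volume of the image. The
coefficient is $d-p-1$, which exceeds the coefficient $d-n-1$ in Griffiths'
conjecture when $p<n$. No genericity of the hypersurface and no Zariski
density of the map are required. Examples show that the bound on $p$ is
optimal, and that the coefficient is attained. We obtain parallel results for
maps into smooth hypersurfaces and into rational homogeneous manifolds. In the
algebraic setting, the general curve section of any subvariety of more than
half the dimension of a smooth hypersurface of degree $d$ satisfies
$2g-2\geqslant(d-3)\deg$. The proofs restrict a Jacobian to polar varieties,
along which logarithmic vector fields with a negative twist become available.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Motivation and background}

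Let $D\subset\PP^n$ be a smooth hypersurface of degree $d$. For nondegenerate
holomorphic maps $\CC^n\to\PP^n$, Carlson and Griffiths~\cite{CG72} proved a
Second Main Theorem with coefficient $d-n-1$, the degree of $K_{\PP^n}+D$.
Multiplicities may be ignored in their counting function; see~\cite{Sak74}.
Griffiths~\cite{Gri72} asked whether such an estimate persists when the source
has smaller dimension. His question is the quantitative counterpart of the
conjectures of Kobayashi and of Green, Griffiths and Lang.

Most progress has concerned entire curves and general hypersurfaces.
Huynh, Vu and Xie~\cite{HVX19} obtained a truncated Second Main Theorem for
general hypersurfaces of large degree. Using invariant $2$-jets and slanted
vector fields, Cui, Hou, Liu and Xie~\cite{CHLX26} reached general plane curves
of degree $11$, and proved hyperbolicity of general surfaces of degree $15$.
In three recent preprints, Guo, Hou and Xie establish the
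Green--Griffiths--Lang conjecture for surfaces~\cite{GHXa}, the sharp Second
Main Theorem on surfaces~\cite{GHXb}, and hyperbolicity in the optimal degrees
for almost every hypersurface of large dimension~\cite{GHXc}. For sources of
intermediate dimension, Gasbarri, Pacienza and Rousseau~\cite{GPR13} studied
maps tangent to foliations. To our knowledge, for $n\geqslant3$ and $p<n$, no
Second Main Theorem for maps $\CC^p\to\PP^n$ has been available that applies to
an arbitrary smooth hypersurface.

We prove such a theorem in the range $p>n/2$. A map from $\CC^p$ has $p$
different order functions, introduced by Chern~\cite{Che60} and studied by
Carlson and Griffiths~\cite{CG74}. The first is the usual characteristic, and
the last is the volume of the image. They coincide for curves. Our estimate is
for the volume, and its error term involves the next lower order function.
An error of this kind already occurs in Chern's First Main Theorem, and in the
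construction of Ahlfors currents of higher dimension~\cite{dT10,BS12}.

The results do not settle Griffiths' conjecture. They say nothing about entire
curves, and they give no information about a map for which the error term
dominates the volume. On the other hand, they need no exceptional set. Both
restrictions are unavoidable for a statement of this form, as
Examples~\ref{ex:rank} and~\ref{ex:characteristic} show.

\subsection{Main results}

We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\beta=dd^c|z|^2$, and
write $B_r\subset\CC^p$ for the ball of radius $r$. Let $X$ be a smooth
projective variety of dimension $n$ with a K\"ahler form $\omega$, which is the
Fubini--Study form when $X$ is given in a projective space. Let $D$ be a simple
normal crossing divisor on $X$, possibly empty. Throughout,
\[
 2\leqslant p\leqslant n,\qquad q=n-p .
\]
For a holomorphic map $f\colon\CC^p\to X$ with image not contained in $D$, let
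$Z_f$ be the \emph{reduced} hypersurface $f^{-1}(D)$. The unintegrated order
functions of $f$ are
\[
 A_k(r)=r^{-2(p-k)}\int_{B_r}f^*\omega^k\wedge\beta^{p-k},
 \qquad 1\leqslant k\leqslant p .
\]
Fix a Hermitian metric on $T_X(-\log D)$, and denote by $\|df\|_{\log}$ the
resulting norm of $df$ outside $Z_f$. Our error term is $A_{p-1}$ with a
logarithmic weight:
\begin{equation}\label{eq:error}
 S_f(r)=1+r^{-2}\int_{B_r}\log\bigl(e+r\|df\|_{\log}\bigr)\,
 f^*\omega^{p-1}\wedge\beta .
\end{equation}
If the ordinary norm $\|df\|$ has polynomial growth, then
$S_f(r)=O\bigl((1+A_{p-1}(r))\log r\bigr)$ by Lemma~\ref{lem:error}.
Finally, fix a smooth function $0\leqslant\chi\leqslant1$ with compact support
in $B_1$, equal to $1$ on $B_{1/2}$, and put $\chi_r(z)=\chi(z/r)$.

For a smooth hypersurface $D=\{F=0\}\subset\PP^n$ of degree $d\geqslant2$, the
form
\[
 \omega_D=\frac1{d-1}\,dd^c\log\sum_{i=0}^n
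 \Bigl|\frac{\partial F}{\partial x_i}\Bigr|^2
\]
is smooth and semipositive on $\PP^n$, and represents the hyperplane class.
We use it to measure $Z_f$.

\begin{thm}\label{thm:main}
Let $p>n/2$ and $d\geqslant2$.
\begin{enumerate}
\item For every smooth hypersurface $D\subset\PP^n$ of degree $d$, there is a
constant $C$ such that every holomorphic map $f\colon\CC^p\to\PP^n$ with image
not contained in $D$ satisfies, for all $r>0$,
\begin{equation}\label{eq:main}
 (d-p-1)\int_{\CC^p}\chi_r\,f^*\omega^p
 \leqslant\int_{Z_f}\chi_r\,f^*\omega_D^{\,p-1}+C\,S_f(r).
\end{equation}
\item For every smooth hypersurface $X\subset\PP^{n+1}$ of degree $d$, there is
a constant $C$ such that every holomorphic map $f\colon\CC^p\to X$ satisfies,
for all $r>0$,
\[
 (d-p-2)\int_{\CC^p}\chi_r\,f^*\omega^p\leqslant C\,S_f(r).
\]
\end{enumerate}
\end{thm}

For $p\leqslant n/2$, both assertions fail whenever the coefficient on the left
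is positive. For $n=2p-1$ and every $d\geqslant p+2$, there are pairs $(D,f)$
for which \eqref{eq:main} is an asymptotic equality. See
Section~\ref{sec:sharp}.

Call $f$ \emph{balanced} if $A_p(r_j)/S_f(2r_j)\to\infty$ along some sequence
$r_j\to\infty$. For instance, $[1:e^{z_1}:\dots:e^{z_p}]$ is balanced, and so is
every map of rank $p$ which factors through a compact complex torus of
dimension $p$ via its universal covering.

\begin{cor}\label{cor:balanced}
Let $p>n/2$.
\begin{enumerate}
\item In the setting of Theorem~\ref{thm:main}(1), a balanced map satisfies the
truncated defect relation
\[
 \limsup_{j\to\infty}\left(1-
 \frac{\int_{Z_f}\chi_{2r_j}\,f^*\omega_D^{\,p-1}}
      {d\int\chi_{2r_j}\,f^*\omega^p}\right)\leqslant\frac{p+1}{d}.
\]
\item There is no balanced map from $\CC^p$ to the complement of a smooth
hypersurface of degree at least $p+2$ in $\PP^n$, nor to a smooth hypersurface
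of degree at least $p+3$ in $\PP^{n+1}$.
\item If $f$ maps $\CC^p$ to one of the targets in \textup{(2)} and $\|df\|$ has
polynomial growth, then $A_p(r)=O\bigl((1+A_{p-1}(2r))\log r\bigr)$.
\end{enumerate}
\end{cor}

With $p=2$, this applies to the complement of every smooth surface of degree at
least $4$ in $\PP^3$, and to every smooth threefold of degree at least $5$ in
$\PP^4$.

On rational homogeneous manifolds, the method gives exactly the class $K_X+D$
predicted by Griffiths. It also allows several boundary components.

\begin{thm}\label{thm:homogeneous}
Let $X$ be a rational homogeneous manifold, and let $D=D_1+\dots+D_s$ be a simple
normal crossing divisor with smooth components. Assume that $p>sq$. There are a
smooth closed positive form $\Omega$ in the class
$(D_1\cdots D_s)^q\,[\omega]^{p-sq-1}$ and a constant $C$ such that, for a fixed
Chern form $\theta$ of $K_X+D$,
\[
 \int_{\CC^p}\chi_r\,f^*(\theta\wedge\Omega)
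 \leqslant\int_{Z_f}\chi_r\,f^*\Omega+C\,S_f(r)
\]
for all $r>0$ and all holomorphic $f\colon\CC^p\to X$ with image not contained
in $D$.
\end{thm}

For an arbitrary $X$, an ample line bundle $H$ and smooth $D\in|dH|$, we obtain
the analogous estimate for $p>n/2$ with $K_X+D-qcH$ in place of $K_X+D$. Here
$c$ depends only on $(X,H)$; see Proposition~\ref{prop:general} and
Theorem~\ref{thm:local}.

When the source is compact, the error term disappears.

\begin{thm}\label{thm:algebraic}
Let $Y$ be a smooth projective variety of dimension $p>n/2$, and let
$d\geqslant2$. In each assertion, $f$ is a morphism which is generically finite
onto its image, and $H=f^*\OO(1)$.
\begin{enumerate}
\item If $D\subset\PP^n$ is a smooth hypersurface of degree $d$ and the image of
$f\colon Y\to\PP^n$ is not contained in $D$, then
\[
 (K_Y+Z_f)\cdot H^{p-1}\geqslant(d-p-1)\,H^p .
\]
\item If $X\subset\PP^{n+1}$ is a smooth hypersurface of degree $d$ and
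$f\colon Y\to X$, then
\[
 K_Y\cdot H^{p-1}\geqslant(d-p-2)\,H^p .
\]
\end{enumerate}
General linear subspaces in \textup{(1)}, and general linear sections in
\textup{(2)}, give equality.
\end{thm}

\begin{cor}\label{cor:algebraic}
Let $p>n/2$ and $d\geqslant2$.
\begin{enumerate}
\item Let $V$ be an irreducible $p$-dimensional subvariety of a smooth
hypersurface of degree $d$ in $\PP^{n+1}$. The geometric genus $g$ of a general
curve section of $V$ satisfies $2g-2\geqslant(d-3)\deg V$.
\item Let $F$ define a smooth hypersurface of degree $d$ in $\PP^n$. Let
$f_0,\dots,f_n$ be forms of degree $e\geqslant1$ in $p+1$ variables with no
common zero in $\PP^p$. If $F(f_0,\dots,f_n)\neq0$, then the product of its
distinct irreducible factors has degree at least $(d-p-1)e+p+1$.
\end{enumerate}
\end{cor}

\subsection{Outline of the proofs}

The equidimensional theory rests on the pull-back of a logarithmic volume form.
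When $p<n$, one would like to contract that form with $q$ logarithmic vector
fields, and then pull back the resulting $p$-form. Such fields have poles, and
their pole order is subtracted from the positivity of $K_X+D$. On a fixed
hypersurface this loss is too large. The variational method of Clemens, Ein and
Voisin~\cite{Voi96}, and Siu's slanted vector fields~\cite{Siu04}, reduce the
pole order by moving the hypersurface. They therefore apply only to general
members of a family.

We keep the hypersurface fixed, and use vector fields defined only along a
subvariety. A constant vector $a\in\CC^{n+1}$ defines a section of
$T_{\PP^n}(-1)$. Along the polar hypersurface $\{\partial_aF=0\}$, it is a section
of $T_{\PP^n}(-\log D)(-1)$. Thus $q$ constant vectors give $q$ logarithmic
fields along a polar variety of codimension $q$. Their twist is negative, and
this improves the coefficient $d-n-1$ by $q$. The inverse image of the polar
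variety has dimension $p-q$, which is positive exactly when $p>n/2$. On it, the
contracted volume form is a section of a line bundle, to which the
Poincar\'e--Lelong formula applies. Smoothness of $D$ makes the polar system
base point free, so the polar varieties sweep out the whole source. This is the
same property of the Gauss map that bounds the dimension of linear subspaces of
a smooth hypersurface; see~\cite[Chapter~I]{Zak93}.

For a transcendental map, the contracted Jacobian $J$ may be extremely small on
parts of a polar variety. We therefore use the potential $\log(1+|J|^2)$ in
place of $\log|J|^2$, and average over the $q$ vectors with a Gaussian weight.
The average shows that the region where $J$ is small carries little volume.

\subsection{Structure of the paper}

Section~\ref{sec:polar} constructs the vector fields and the Jacobian.
Section~\ref{sec:average} proves the averaging formula and the main estimate on
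a ball. Section~\ref{sec:proofs} deduces the results stated above and gives the
examples. Appendix~\ref{app} contains two elementary estimates.

\section{Vector Fields along Polar Varieties}
\label{sec:polar}

\begin{defn}\label{def:presentation}
A \emph{polar presentation of corank $s$} of $(X,D)$ consists of a vector bundle
$G$ of rank $s$, a finite-dimensional vector space $W$, a line bundle $A$, and two
surjective morphisms of vector bundles
\[
 \mathrm{ev}\colon W\otimes\OO_X\longrightarrow G,\qquad
 \tau\colon\KK:=\ker(\mathrm{ev})\longrightarrow T_X(-\log D)\otimes A .
\]
We associate with it the line bundle $L=K_X+D-qA$.
\end{defn}

\subsection{Compact case}

\begin{prop}\label{prop:compact}
A smooth hypersurface $X=\{F=0\}\subset\PP^{n+1}$ of degree $d\geqslant2$, with
$D=0$, has a polar presentation of corank one with
\[
 G=\OO_X(d-1),\qquad A=\OO_X(-1),\qquad L=\OO_X(d-p-2).
\]
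\end{prop}

\begin{proof}
Take $W=\CC^{n+2}$ and $\mathrm{ev}(a)=\partial_aF=\sum a_i\,\partial F/\partial x_i$.
This is surjective because $X$ is smooth. Its kernel is the bundle of tangent
spaces to the affine cone over $X$, which surjects onto $T_X(-1)$ by the Euler
sequence. The degree of $L$ is $(d-n-2)+q$.
\end{proof}

\subsection{Logarithmic case}

\begin{prop}\label{prop:log}
If $D=\{F=0\}\subset\PP^n$ is smooth of degree $d\geqslant2$, then $(\PP^n,D)$ has
a polar presentation of corank one with
\[
 G=\OO(d-1),\qquad A=\OO(-1),\qquad L=\OO(d-p-1).
\]
\end{prop}

\begin{proof}
Take $W=\CC^{n+1}$ and $\mathrm{ev}(a)=\partial_aF$. By smoothness and Euler's
identity, the partial derivatives of $F$ have no common zero in $\PP^n$. Local
sections of $\KK(1)$ are homogeneous vector fields $v$ on the cone with
$v(F)=0$. They descend to vector fields tangent to $D$, and this defines $\tau$.
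Conversely, a local vector field tangent to $D$ lifts to a homogeneous field $v$
with $v(F)=gF$. Subtracting $g/d$ times the Euler field gives a lift that
annihilates $F$. Hence $\tau$ is surjective. The degree of $L$ is $(d-n-1)+q$.
\end{proof}

\begin{prop}\label{prop:general}
\leavevmode
\begin{enumerate}
\item A pair $(X,D)$ as in Theorem~\ref{thm:homogeneous} has a polar presentation
with $G=\bigoplus_j\OO_X(D_j)$ and $A=\OO_X$.
\item Let $H$ be an ample line bundle on a smooth projective variety $X$. There
is an integer $c\geqslant0$ such that, for every $d\geqslant1$ and every smooth
$D\in|dH|$, the pair $(X,D)$ has a polar presentation with $G=(d+c)H$ and $A=cH$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A simply connected semisimple group acts transitively on $X$, and the action
lifts to every line bundle. Let $\mathfrak g$ be its Lie algebra, and let
$\sigma_j$ be a section defining $D_j$. Put
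\[
 W=\mathfrak g\oplus\CC^s,\qquad
 \mathrm{ev}(\xi,\lambda)=(\xi\cdot\sigma_j+\lambda_j\sigma_j)_{1\leqslant j\leqslant s}.
\]
In a local trivialization, $\xi\cdot\sigma_j\equiv d\sigma_j(\bar\xi)$ modulo
$\sigma_j$, where $\bar\xi$ is the vector field induced by $\xi$. These vector
fields generate $T_X$. At any point, the differentials of the $\sigma_j$ which
vanish there are independent. Thus $\mathrm{ev}$ is surjective. Moreover, a local
section $\xi$ of $\mathfrak g\otimes\OO_X$ can be completed to a section
$(\xi,\lambda)$ of $\KK$ if and only if $\bar\xi$ is tangent to every $D_j$.
Hence $\tau(\xi,\lambda)=\bar\xi$ maps $\KK$ onto $T_X(-\log D)$.

(2) Let $E$ be the vector bundle of differential operators of order at most one
on $H$. Its sections act by derivations on the powers of $H$. Locally, a section
$v+\lambda$ sends the equation $\sigma$ of $D$ to $v(\sigma)+d\lambda\sigma$, where
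$d$ is the degree. This defines an $\OO_X$-linear map $E\to H^{\otimes d}$. It is
surjective because $D$ is smooth, and the symbol identifies its kernel with
$T_X(-\log D)$. Choose $c$ such that $E\otimes H^{\otimes c}$ is globally
generated, and take $W=H^0(X,E\otimes H^{\otimes c})$.
\end{proof}

\subsection{Polar loci and the contracted Jacobian}

Fix a polar presentation of corank $s$. Let $g\colon M\to X$ be a holomorphic map
from a complex manifold of pure dimension. Consider
\[
 I_g=\{(z,a)\in M\times W^q:\ a_1,\dots,a_q\in\KK_{g(z)}\}.
\]
It is the total space of $g^*\KK^{\oplus q}$, and has codimension $qs$ in
$M\times W^q$. Let $\mathrm{pr}\colon I_g\to W^q$ be the projection. Its fibre
$M_a\subset M$ is the \emph{polar locus} of $a$. It is the common zero set of the
$q$ sections $g^*\mathrm{ev}(a_i)$ of $g^*G$.

\begin{lem}\label{lem:sard}
For almost every $a\in W^q$, these sections cut out $M_a$ transversally. In
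particular, $M_a$ is empty or a closed submanifold of pure codimension $qs$. If
$\Sigma\subset I_g$ is an analytic subset of codimension at least $c$, then
$\Sigma\cap\mathrm{pr}^{-1}(a)$ has codimension at least $c$ in $M_a$ for almost
every $a$.
\end{lem}

\begin{proof}
Transversality means that $a$ is a regular value of $\mathrm{pr}$, so the first
assertion is Sard's theorem. For the second, decompose $\Sigma$ into countably
many locally closed submanifolds and apply Sard's theorem to each.
\end{proof}

Now let $M$ be connected of dimension $p$. Let $f\colon M\to X$ have generic rank
$p$ and image not contained in $D$, and write $Z=Z_f$.

\begin{lem}\label{lem:simple-pole}
The exterior power $\Lambda^pdf$ extends to a holomorphic section of
\[
 K_M(Z)\otimes f^*\Lambda^pT_X(-\log D).
\]
\end{lem}

\begin{proof}
We must show that the pull-back of a local logarithmic $p$-form has at most a
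simple pole along $Z$. Near a smooth point of $Z$, choose a coordinate $z_1$ with
$Z=\{z_1=0\}$. A local equation $x_j$ of a component of $D$ pulls back to
$z_1^{k_j}$ times a unit. Hence $f^*(dx_j/x_j)-k_j\,dz_1/z_1$ is holomorphic. An
exterior product contains $dz_1/z_1$ at most once, which proves the claim at such
a point. The singular set of $Z$ has codimension at least two in $M$, and
Hartogs' theorem applies.
\end{proof}

We define the \emph{contracted Jacobian} on $I_f$ by
\begin{equation}\label{eq:J}
 J(z,a)=\Lambda^pdf(z)\wedge\tau(a_1)\wedge\dots\wedge\tau(a_q).
\end{equation}
Since $\det T_X(-\log D)\otimes A^{\otimes q}=L^{-1}$, Lemma~\ref{lem:simple-pole}
shows that $J$ is a holomorphic section of the pull-back of
$K_M(Z)\otimes f^*L^{-1}$ to $I_f$.

\begin{prop}\label{prop:J}
For almost every $a\in W^q$, the restriction $J_a=J(\,\cdot\,,a)$ is a holomorphic
section of $(K_M(Z)\otimes f^*L^{-1})|_{M_a}$ which vanishes identically on no
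component of $M_a$.
\end{prop}

\begin{proof}
Take $z\notin Z$ at which $df$ is injective. As $\tau$ is surjective, we can choose
$a_1,\dots,a_q\in\KK_{f(z)}$ whose images complete a basis of the image of $df(z)$
to a basis of the tangent space. So $J$ is not identically zero on the connected
manifold $I_f$. Apply Lemma~\ref{lem:sard} to $\Sigma=\{J=0\}$.
\end{proof}

\section{Averaging over Polar Varieties}
\label{sec:average}

We keep the polar presentation fixed, and choose Hermitian metrics on $W$ and
$A$. Together with the metric on $T_X(-\log D)$, the latter induces a metric on
$L$, whose Chern form we denote by $\theta_L$. In this section, the constants $C$
and $c>0$ never depend on the map or on $a$. On any Hermitian vector space, we
write
\[
 d\gamma(a)=e^{-|a|^2}\prod_k\frac{i}{2\pi}\,da_k\wedge d\bar a_k
\]
for the standard Gaussian probability measure, in orthonormal coordinates.

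\subsection{The averaging formula}

Fix $x\in X$. For $x'$ near $x$, the subspace $\KK_{x'}\subset W$ is the graph of a
linear map $B(x')\colon\KK_x\to\KK_x^\perp$. This map is holomorphic in $x'$, and
$B(x)=0$. For $b\in\KK_x$, let $\eta_1(b),\dots,\eta_s(b)\in T_x^*X$ be the
components of $(dB)_x\,b$ in an orthonormal basis of $\KK_x^\perp$. Put
\[
 \Pi_x(b)=\bigwedge_{j=1}^s\frac{i}{2\pi}\,\eta_j(b)\wedge\overline{\eta_j(b)},
 \qquad
 \Xi_x=\int_{\KK_x}\Pi_x(b)\,d\gamma(b).
\]
Neither form depends on the basis. The tensor $(dB)_x$ is the second fundamental
form of $\KK\subset W\otimes\OO_X$. Hence $\Xi$ is a smooth, strongly positive
$(s,s)$-form. For $b=(b_1,\dots,b_q)\in\KK_x^q$, we abbreviate
$\Pi_x(b)=\Pi_x(b_1)\wedge\dots\wedge\Pi_x(b_q)$. By compactness of $X$,
\begin{equation}\label{eq:Pi}
 0\leqslant\Pi_x(b)\leqslant C|b|^{2qs}\,\omega^{qs},
 \qquad
 \int_{\KK_x^q}\Pi_x(b)\,d\gamma(b)=\Xi_x^{\,q},
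\end{equation}
where the inequalities are in the sense of strong positivity.

The next statement is a form of the Kac--Rice formula; compare~\cite{BSZ00}.

\begin{lem}\label{lem:kac-rice}
Let $g\colon M\to X$ be holomorphic, with $k=\dim M-qs\geqslant0$. For a
continuous strongly positive $(k,k)$-form $\Psi$ on $M$ and a Borel function
$\varphi\geqslant0$ on $I_g$,
\[
 \int_{W^q}\Bigl(\int_{M_a}\varphi(\,\cdot\,,a)\,\Psi\Bigr)d\gamma(a)
 =\int_M\Bigl(\int_{\KK_{g(z)}^q}\varphi(z,b)\,g^*\Pi_{g(z)}(b)\,d\gamma(b)\Bigr)
 \wedge\Psi .
\]
\end{lem}

\begin{proof}
The form $\mathrm{pr}^*d\gamma$ vanishes at the critical points of $\mathrm{pr}$.
By Fubini's theorem on their complement, the left side equals
$\int_{I_g}\varphi\,\Psi\wedge\mathrm{pr}^*d\gamma$. Fix $z\in M$ and put $x=g(z)$.
Near the fibre over $z$, parametrize $I_g$ by pairs $(z',b)$ with $b\in\KK_x^q$,
setting $a_i=b_i+B(g(z'))b_i$. The $\KK_x$-component of $a_i$ is $b_i$. At $z'=z$,
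its $\KK_x^\perp$-component is zero and has differential $(g^*\eta_j(b_i))_j$.
Along this fibre we therefore have
\[
 \mathrm{pr}^*d\gamma=d\gamma(b)\wedge g^*\Pi_x(b).
\]
Integration along the fibres of $I_g\to M$ gives the right side.
\end{proof}

Taking a single vector, $M=X$ and $\varphi=1$, we see that $\Xi$ is the average of
the currents of integration on the zero sets of the sections $\mathrm{ev}(a)$.
Thus $\Xi$ is closed and represents $c_s(G)$. When $s=1$, the functional
$\mathrm{ev}_{x'}$ has squared norm $|u(x')|^2(1+|B(x')|^2)$ in a holomorphic frame
of $G$, for a holomorphic unit $u$. It follows that
$\Xi=dd^c\log\|\mathrm{ev}\|^2$. In the setting of Proposition~\ref{prop:log},
with the standard metric on $\CC^{n+1}$, this reads
\begin{equation}\label{eq:Xi}
 \Xi=(d-1)\,\omega_D .
\end{equation}

\subsection{The size of the Jacobian}

For the rest of this section, $M=B_1\subset\CC^p$, and $f\colon M\to X$ has generic
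rank $p$ and image not contained in $D$. We trivialize $K_M$ by
$dz_1\wedge\dots\wedge dz_p$. Then $J$ is a meromorphic section of $f^*L^{-1}$ with
at most a simple pole along $Z$, and $|J|$ denotes its norm. From~\eqref{eq:J},
\begin{equation}\label{eq:J-upper}
 |J(z,b)|\leqslant C\,\|df(z)\|_{\log}^{\,p}\,|b|^q .
\end{equation}
In the opposite direction there is a bound on average. We write $\|\Lambda^pdf\|$
for the norm defined by $\omega$ and $\beta$.

\begin{lem}\label{lem:J-lower}
At every point $z\notin Z$ where $df$ is injective,
\[
 \int_{\KK_{f(z)}^q}\frac{|b|^{2qs}}{1+|J(z,b)|^2}\,d\gamma(b)
 \leqslant\frac{C}{\|\Lambda^pdf(z)\|}.
\]
\end{lem}

\begin{proof}
Put $x=f(z)$, and identify $A_x$ isometrically with $\CC$. Let $Q$ be the
orthogonal complement of the image of $df(z)$ in $T_X(-\log D)_x$. Let
$P\colon\KK_x\to Q$ be $\tau$ followed by the orthogonal projection. Since $\tau$
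is surjective and $X$ is compact, $\tau\tau^*\geqslant c\cdot\mathrm{id}$. Hence
$PP^*\geqslant c\cdot\mathrm{id}$, and $P$ restricts to an isomorphism
$(\ker P)^\perp\to Q$ whose determinant is bounded below independently of $z$ and
$f$. The natural map $T_X(-\log D)\to T_X$ is bounded, so the logarithmic norm of
$\Lambda^pdf$ is at least $c\|\Lambda^pdf\|$. Consequently
\[
 |J(z,b)|\geqslant c\,\|\Lambda^pdf(z)\|\,|\det(b_1',\dots,b_q')|,
\]
where $b_i'$ is the orthogonal projection of $b_i$ to $(\ker P)^\perp\simeq\CC^q$.
The $b_i'$ are independent standard Gaussian vectors. Now use
$(1+|J|^2)^{-1}\leqslant|J|^{-1}$, H\"older's inequality with exponents $3$ and
$3/2$, and Lemma~\ref{lem:det}.
\end{proof}

\begin{lem}\label{lem:current}
Put $v=\log(1+|J|^2)$ and $\rho=(1+|J|^2)^{-1}$. For almost every $a$, the function
$v_a=v(\,\cdot\,,a)$ is locally integrable on $M_a$, the restriction of the divisor
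$Z$ to $M_a$ is reduced, and
\[
 dd^cv_a+[Z\cap M_a]\geqslant(1-\rho)\,f^*\theta_L
\]
as currents on $M_a$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:sard} to $f$, to its restriction to $Z_{\rm reg}$, and to the
inverse image of $Z_{\rm sing}$ in $I_f$. For almost every $a$, the manifold $M_a$
is transverse to $Z_{\rm reg}$ and meets $Z_{\rm sing}$ in codimension at least two.
Thus $Z|_{M_a}$ is a reduced divisor. We may also assume the conclusion of
Proposition~\ref{prop:J}.

Work locally on $M_a$. Let $\psi$ be an equation of $Z$, and write
$|J_a|^2=|j/\psi|^2e^{\phi}$, with $j$ holomorphic, $\phi$ smooth and
$dd^c\phi=f^*\theta_L$. Then
\[
 v_a=w-\log|\psi|^2,\qquad w=\log\bigl(|\psi|^2+|j|^2e^{\phi}\bigr).
\]
By the Poincar\'e--Lelong formula, $dd^cv_a+[Z\cap M_a]=dd^cw$. For large $K$, the
function $w+K|z|^2$ is plurisubharmonic. Hence $dd^cw$ has measure coefficients,
and its restriction to the analytic set $\{\psi j=0\}$ is positive. Outside this
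set, $dd^cw=dd^c\Phi(u)$, where $u=\log|J_a|^2$ and $\Phi(u)=\log(1+e^u)$. There
$dd^cu=f^*\theta_L$. As $\Phi$ is convex,
\[
 dd^c\Phi(u)\geqslant\Phi'(u)\,f^*\theta_L=(1-\rho)\,f^*\theta_L .\qedhere
\]
\end{proof}

\subsection{The estimate on a ball}

\begin{thm}\label{thm:local}
Suppose that $(X,D)$ has a polar presentation of corank $s$, and that
$m=p-qs\geqslant1$. Let $\kappa$ be a smooth closed semipositive $(1,1)$-form on
$X$, and put $\Omega=\Xi^q\wedge\kappa^{m-1}$. Let $\Theta$ be a smooth closed real
$(p,p)$-form in the class $c_1(L)\cdot[\Omega]$. There is a constant $C$ such that
every holomorphic map $f\colon B_1\to X$ with image not contained in $D$ satisfies
\[
 \int_{B_1}\chi\,f^*\Theta\leqslant\int_{Z_f}\chi\,f^*\Omega+C\,S_f(1).
\]
\end{thm}

\begin{proof}
If $f$ has rank less than $p$ everywhere, then $f^*\Theta=0$ and there is nothing
to prove. Assume that its generic rank is $p$. Let
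$\lambda_1\geqslant\dots\geqslant\lambda_p$ be the singular values of $df$. Then
$f^*\omega^{p-1}\wedge\beta$ is comparable to
$(\lambda_1\cdots\lambda_{p-1})^2\beta^p$.

We first reduce to a particular form $\Theta$. By the $\partial\bar\partial$-lemma,
$\Theta-\theta_L\wedge\Omega=dd^c\zeta$ for a smooth $(p-1,p-1)$-form $\zeta$ on $X$.
The norm of $f^*\zeta$ is at most $C(\lambda_1\cdots\lambda_{p-1})^2$, so
\[
 \Bigl|\int\chi\,f^*dd^c\zeta\Bigr|=\Bigl|\int dd^c\chi\wedge f^*\zeta\Bigr|
 \leqslant C\,A_{p-1}(1)\leqslant C\,S_f(1).
\]
We may therefore assume that $\Theta=\theta_L\wedge\Omega$.

For almost every $a$, the manifold $M_a$ is closed in $B_1$ and has dimension $m$
if it is nonempty. Test the inequality of Lemma~\ref{lem:current} against the
compactly supported positive form $\chi\,f^*\kappa^{m-1}$, and integrate by parts.
We use that $\kappa$ is closed, that $v_a\geqslant0$, and that
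$dd^c\chi\leqslant C\beta$, $\theta_L\leqslant C\omega$ and
$\kappa\leqslant C\omega$. This gives
\begin{equation}\label{eq:slice}
\begin{aligned}
 \int_{M_a}\chi\,f^*(\theta_L\wedge\kappa^{m-1})
 \leqslant{}&\int_{Z_{\rm reg}\cap M_a}\chi\,f^*\kappa^{m-1}\\
 &+C\int_{M_a}\rho\,f^*\omega^m
  +C\int_{M_a}v\,f^*\omega^{m-1}\wedge\beta .
\end{aligned}
\end{equation}
We average each of the four terms with respect to $d\gamma(a)$.

On the left, write $\theta_L$ as a difference of two positive forms.
Lemma~\ref{lem:kac-rice} and \eqref{eq:Pi} show that the average is
$\int\chi\,f^*(\theta_L\wedge\Omega)$. The same lemma, applied to $Z_{\rm reg}$,
shows that the first term on the right has average $\int_Z\chi\,f^*\Omega$.

For the second term on the right, use Lemma~\ref{lem:kac-rice}, \eqref{eq:Pi} and
Lemma~\ref{lem:J-lower}. Since $f^*\omega^p=\|\Lambda^pdf\|^2\beta^p$, its average
is at most
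\[
 C\int_{B_1}\|\Lambda^pdf\|\,\beta^p .
\]
Because $p\geqslant2$, we have
\[
 \|\Lambda^pdf\|=\lambda_1\cdots\lambda_p
 \leqslant(\lambda_1\cdots\lambda_{p-1})^{p/(p-1)}
 \leqslant1+(\lambda_1\cdots\lambda_{p-1})^2 .
\]
So this average is at most $C(1+A_{p-1}(1))\leqslant C\,S_f(1)$.

For the last term, \eqref{eq:J-upper} gives
\[
 v(z,b)\leqslant C\log(e+|b|)\,\log\bigl(e+\|df(z)\|_{\log}\bigr).
\]
By Lemma~\ref{lem:kac-rice} and \eqref{eq:Pi}, its average is at most
\[
 C\int_{B_1}\log\bigl(e+\|df\|_{\log}\bigr)\,f^*\omega^{p-1}\wedge\beta
 \leqslant C\,S_f(1).
\]
The average of \eqref{eq:slice} is thus the required inequality.
\end{proof}

\section{Proof of the Main Theorems}
\label{sec:proofs}

\subsection{Entire maps}

For $f\colon\CC^p\to X$ and $r>0$, put $f_r(z)=f(rz)$. A change of variables gives
$S_{f_r}(1)=S_f(r)$. Applying Theorem~\ref{thm:local} to $f_r$, we obtain
\begin{equation}\label{eq:global}
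 \int_{\CC^p}\chi_r\,f^*\Theta\leqslant\int_{Z_f}\chi_r\,f^*\Omega+C\,S_f(r),
\end{equation}
with $C$ independent of $f$ and $r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $s=1$, and $m=2p-n\geqslant1$. For (1), use Proposition~\ref{prop:log} and take
$\kappa=\omega_D$. By \eqref{eq:Xi},
\[
 \Omega=(d-1)^q\,\omega_D^{\,p-1},
\]
and we may take $\Theta=(d-1)^q(d-p-1)\,\omega^p$. Divide \eqref{eq:global} by
$(d-1)^q$. For (2), use Proposition~\ref{prop:compact}, with $\kappa=\omega$ and
$\Theta=(d-1)^q(d-p-2)\,\omega^p$. In this case $Z_f$ is empty.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
We have $\int\chi_{2r}f^*\omega^p\geqslant A_p(r)$. For a balanced map,
$S_f(2r_j)$ is therefore negligible compared with $\int\chi_{2r_j}f^*\omega^p$.
Assertions (1) and (2) follow on dividing the inequalities of
Theorem~\ref{thm:main} by this integral. For the targets in (2), the theorem gives
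$A_p(r)\leqslant C\,S_f(2r)$ for every map. Lemma~\ref{lem:error} then yields (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
Use Proposition~\ref{prop:general}(1), for which $L=K_X+D$ and
$c_s(G)=D_1\cdots D_s$. Apply \eqref{eq:global} with $\kappa=\omega$ and
$\Theta=\theta\wedge\Omega$.
\end{proof}

\subsection{Algebraic maps}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Use Proposition~\ref{prop:log} for (1) and Proposition~\ref{prop:compact} for (2).
By Lemma~\ref{lem:sard} and Proposition~\ref{prop:J}, we can choose $a$ such that
$Y_a$ is a transverse intersection of $q$ members of $|(d-1)H|$, and $J_a$ is
nonzero on each of its components. Its dimension is $m=p-q\geqslant1$. The zero
divisor of $J_a$ is effective and $H$ is nef. Hence
\[
 0\leqslant(K_Y+Z_f-f^*L)\cdot H^{m-1}\cdot Y_a
 =(d-1)^q\,(K_Y+Z_f-f^*L)\cdot H^{p-1}.
\]
Substituting the values of $L$ gives both inequalities. The equality cases follow
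from adjunction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algebraic}]
For (1), let $Y\to V$ be a resolution. By Bertini's theorem, the intersection of
$p-1$ general hyperplane pull-backs is the normalization of a general curve
section of $V$. Adjunction and Theorem~\ref{thm:algebraic}(2) give
\[
 2g-2=\bigl(K_Y+(p-1)H\bigr)\cdot H^{p-1}\geqslant(d-3)\,H^p .
\]
For (2), the forms define a finite morphism $\PP^p\to\PP^n$.
Theorem~\ref{thm:algebraic}(1) reads
$(\deg Z_f-p-1)\,e^{p-1}\geqslant(d-p-1)\,e^p$.
\end{proof}

\subsection{Sharpness}
\label{sec:sharp}

The first two examples use the map
\[
 \epsilon\colon\CC^p\to\PP^p,\qquad\epsilon(z)=[1:e^{z_1}:\dots:e^{z_p}].
\]
Its derivative is bounded, and it is the universal covering of the torus
$(\CC^*)^p\subset\PP^p$. Let $\mu$ be a finite positive measure on this torus, and
let $\tilde\mu$ be its lift to $\CC^p$. Summing over the periods and using dominated
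convergence, we find
\begin{equation}\label{eq:periodic}
 r^{-p}\int\chi_r\,d\tilde\mu\longrightarrow c_\chi\,\mu\bigl((\CC^*)^p\bigr),
 \qquad c_\chi=(2\pi)^{-p}\int_{\RR^p}\chi(iy)\,dy>0 .
\end{equation}
On a hyperplane $\{z_j=\mathrm{const}\}$, the map $\epsilon$ covers a torus in a
hyperplane of $\PP^p$. The integral of $\epsilon^*\omega^{p-1}$ over its
intersection with $B_r$ is thus $O(r^{p-1})$. By Fubini's theorem,
$A_{p-1}(r)=O(r^{p-1})$. Therefore, if $f$ is $\epsilon$ followed by a linear
embedding, with image not contained in $D$, then Lemma~\ref{lem:error} gives
\begin{equation}\label{eq:exp}
 A_p(r)\asymp r^p,\qquad S_f(r)=O(r^{p-1}\log r).
\end{equation}

\begin{exa}[The coefficient]\label{ex:coefficient}
Let $n=2p-1$ and $d\geqslant p+2$. In coordinates $x_0,\dots,x_p,y_1,\dots,y_{p-1}$,
put
\[
 F=x_0\cdots x_p\,Q(x)+\sum_{i=1}^{p-1}y_i\,G_i(x,y),
\]
with $Q$ and the $G_i$ general of degrees $d-p-1$ and $d-1$. By Bertini's theorem,
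$D=\{F=0\}$ is smooth outside $\PP^p=\{y=0\}$. A singular point in $\PP^p$ would be
a common zero of the $p-1$ general forms $G_i$ on the singular locus of
$\{x_0\cdots x_pQ=0\}$. That locus has dimension $p-2$, so $D$ is smooth.

Take $f=\epsilon$, with values in $\{y=0\}$. Then $Z_f$ is the inverse image of
$\{Q=0\}$. On the torus, the measures $\omega^p$ and
$[Q=0]\wedge\omega_D^{\,p-1}$ have masses $1$ and $d-p-1$. By \eqref{eq:periodic}
and \eqref{eq:exp}, both sides of \eqref{eq:main} are asymptotic to
$(d-p-1)c_\chi r^p$.
\end{exa}

\begin{exa}[The rank]\label{ex:rank}
Let $p\leqslant n/2$, let $D\subset\PP^n$ be the Fermat hypersurface of degree $d$,
and choose $\xi$ with $\xi^d=-1$. Consider the $p$-plane defined by
$x_{2i}=\xi x_{2i-1}$ for $1\leqslant i\leqslant p$, and $x_j=0$ for $j>2p$. The
equation of $D$ restricts to $x_0^d$ on it. Hence $\epsilon$ gives a map to
$\PP^n\setminus D$ satisfying \eqref{eq:exp}, and \eqref{eq:main} fails for
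$d\geqslant p+2$. Likewise, the Fermat hypersurface in $\PP^{n+1}$ contains a
$p$-plane, so Theorem~\ref{thm:main}(2) fails for $d\geqslant p+3$.
\end{exa}

\begin{exa}[The order function]\label{ex:characteristic}
With the same $D$ and $\xi$, and $n\geqslant3$, consider
\[
 f(z)=[1:z_1:\dots:z_{n-2}:e^{z_{n-1}}:\xi e^{z_{n-1}}].
\]
This map has rank $n-1>n/2$. Its usual characteristic grows linearly, while
$Z_f$ is algebraic. Its defect for the usual characteristic is thus $1$, for every
$d$. So Theorem~\ref{thm:main} has no analogue for that characteristic unless an
exceptional set is allowed.
\end{exa}

\begin{exa}[The number of components]
Identify $\PP^3$ with the space of effective divisors of degree three on $\PP^1$.
For distinct points $t_1,\dots,t_s$, the planes $D_j$ of divisors containing $t_j$
are in general position. Let $Y=\PP^1\times\PP^1$ and $f(x,y)=2x+y$. Then $H$ has
bidegree $(2,1)$ and $K_Y+Z_f$ has bidegree $(s-2,s-2)$. Thus
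\[
 (K_Y+Z_f)\cdot H=3(s-2)<4(s-4)=f^*(K_{\PP^3}+D)\cdot H\qquad(s>10).
\]
The hypothesis $p>n/2$ alone therefore does not suffice for divisors with many
components, even in the algebraic setting.
\end{exa}

\appendix

\section{Two Elementary Estimates}
\label{app}

\begin{lem}\label{lem:det}
If $b_1,\dots,b_q$ are independent standard Gaussian vectors in $\CC^q$, then
$|\det(b_1,\dots,b_q)|^{-3/2}$ has finite expectation.
\end{lem}

\begin{proof}
The absolute value of the determinant is the product over $i$ of the distances
from $b_i$ to the span of $b_1,\dots,b_{i-1}$. Given these earlier vectors, the
$i$-th distance is the norm of a standard Gaussian vector in $\CC^{q-i+1}$. The
function $|z|^{-3/2}$ is locally integrable on $\CC^k$ for all $k\geqslant1$.
\end{proof}

\begin{lem}\label{lem:error}
Let $f\colon\CC^p\to X$ have image not contained in $D$, and suppose that
$\|df(z)\|\leqslant C(1+|z|)^N$ for some $N\geqslant0$. Then
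$S_f(r)=O\bigl((1+A_{p-1}(r))\log r\bigr)$ as $r\to\infty$.
\end{lem}

\begin{proof}
Let $\sigma_j$ define the $j$-th component of $D$, choose smooth metrics with
$|\sigma_j|\leqslant1$, and put $u_j=\log|\sigma_j\circ f|^2$. Outside $Z_f$,
\[
 \|df\|_{\log}\leqslant C\Bigl(\|df\|+\sum_j|\nabla u_j|\Bigr).
\]
Since $dd^cu_j\geqslant-Cf^*\omega$, the function $U_j=u_j+K(1+|z|^2)^{N+1}$ is
plurisubharmonic for large $K$. It is not identically $-\infty$, and it has a
polynomial upper bound. By the sub-mean inequality, its $L^1$ norm on $B_{2r}$ is
polynomially bounded in $r$. A subharmonic function satisfies
\[
 \|\nabla U\|_{L^1(B_r)}\leqslant Cr^{-1}\|U\|_{L^1(B_{2r})},
\]
as follows from the Riesz decomposition. Hence $h=e+r\|df\|_{\log}$ has
polynomially bounded integral over $B_r$. As $\|df\|$ has polynomial growth, there
is $N'$ such that, for large $r$,
\[
 r^{-2}\int_{B_r}h\,f^*\omega^{p-1}\wedge\beta\leqslant r^{N'} .
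\]
Inserting $\log h\leqslant N'\log r+r^{-N'}h$ in \eqref{eq:error}, we obtain
$S_f(r)\leqslant2+N'A_{p-1}(r)\log r$.
\end{proof}

\end{document}
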